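\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sgrp}[1]{\mathfrak{S}_{#1}}
\newcommand{\stan}{\operatorname{stan}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Composition tableaux with unequal columns]{Composition tableaux with unequal columns, priority queues and labeled forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tewari and van Willigenburg proved that standardizing two adjacent columns of a composition tableau, both of length $n$, yields $(n+1)^{n-1}$ pairs of permutations. We remove the hypothesis that the lengths agree. A bijection with labeled forests gives an exact count for any two lengths when the occupied rows are recorded, and hence the number of indecomposable summands of the associated $0$-Hecke module for every two-columned shape. When the rows are not recorded, the same formula is correct up to a linear factor, and it is asymptotically exact whenever the ratio of the lengths stays bounded. For $k$ adjacent columns of length $n$, we show that the count is $n!\,(1+\Theta(\frac{k-1}{n}))^{\binom n2}$, uniformly in $n$ and $k$.
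\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The composition tableaux of Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW} generate the quasisymmetric Schur functions. Their columns need not be monotone, and the relative order of the entries in one column restricts that in the next. These orders have an algebraic meaning. Tewari and van Willigenburg \cite{TvW} constructed a $0$-Hecke module $\mathbf S_\alpha$ on the standard permuted composition tableaux of shape $\alpha$, with one direct summand for each possible list of column orders. Choi, Kim, Nam and Oh \cite[Theorem 3.1]{CKNO}, extending work of K\"onig \cite{Konig}, proved that these summands are indecomposable. We write $N(\alpha)$ for their number.

The question behind \cite{TvW} is how many pairs of permutations arise by standardizing two adjacent columns of a composition tableau. We call such pairs \emph{compatible}, and let $C(n,m)$ be their number when the columns have lengths $n\geq m$. The main enumerative theorem of \cite{TvW} is that $C(n,n)=N((2^n))=(n+1)^{n-1}$. These pairs are equivalent to the input-output pairs of a priority queue, counted by Atkinson and Thiyagarajah \cite{AT} and studied further in \cite{AB,ALW,GK,GZ}. Queues in series were examined through forbidden patterns in \cite{Aldred}. We know of no earlier enumeration for columns of different lengths, or for more than two columns.

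If $m<n$, then the two columns also determine which $m$ of the $n$ rows reach the second column. Let $N(n,m)$ be the number of compatible pairs together with this set of rows. We compute $N(\alpha)$ for every $\alpha$ with parts at most $2$, and deduce that
\begin{equation}\label{eq:main}
\sum_{n\geq m\geq 0}N(n,m)\frac{x^ny^m}{n!}
=\exp\Bigg(\sum_{j\geq1}\frac{x^j}{j}\sum_{b=0}^{j}\frac{b^b}{b!}\,y^b\Bigg),
\end{equation}
where $0^0=1$. The diagonal $m=n$ gives $(n+1)^{n-1}$. We then show that the set of rows is usually redundant:
\[
\frac{N(n,m)}{n-m+1}\leq C(n,m)\leq N(n,m)
\]
for all $n\geq m$, and $C(n,m)\sim N(n,m)$ as $n\to\infty$ with $m/n$ bounded away from $0$. For $k$ adjacent columns of length $n$ we do not have an exact formula, but we prove that the number $A(n,k)$ of resulting sequences of permutations always satisfies
\begin{equation}\label{eq:many}
n!\Big(1+\frac{k-1}{4n}\Big)^{\binom n2}\leq A(n,k)\leq n!\Big(1+\frac{15(k-1)}{n}\Big)^{\binom n2}.
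\end{equation}

\smallskip
\noindent{\bf Outline of the article.} Section~\ref{sec:prelims} translates tableaux into priority queues in series. Section~\ref{sec:forests} gives the bijection with forests and proves \eqref{eq:main} in Theorem~\ref{thm:exact}. Section~\ref{sec:pairs} compares $C(n,m)$ with $N(n,m)$ and culminates in Theorem~\ref{thm:equiv}. Section~\ref{sec:sequences} establishes \eqref{eq:many}, and Section~\ref{sec:final} records what remains open.

\section{Preliminaries}\label{sec:prelims}
Let $[n]=\{1,\dots,n\}$. All our words have distinct letters, and $\stan(v)$ is the permutation whose letters are in the same relative order as those of $v$. A \emph{factor} is a contiguous subword, and $u\setminus a$ is the word $u$ with the letter $a$ deleted.

\subsection{Tableaux}
The diagram of a composition $\alpha=(\alpha_1,\dots,\alpha_n)$ consists of the cells $(i,c)$ with $1\leq c\leq\alpha_i$, where rows are numbered from the top. A \emph{permuted composition tableau} is a filling $\tau$ of this diagram by positive integers, with weakly decreasing rows and distinct entries in the first column, that obeys the \emph{triple condition}: if $i<j$ and $\tau(i,c)\geq\tau(j,c+1)$, then the cell $(i,c+1)$ exists and $\tau(i,c+1)>\tau(j,c+1)$. It is a \emph{composition tableau} if its first column increases downwards, and it is \emph{standard} if its entries are $1,\dots,|\alpha|$.

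The entries in any column are distinct. Breaking ties so that entries further left are larger turns a tableau into a standard one with the same column orders, so we consider only standard tableaux.

Let $\omega_c(\tau)$ be the word listing the rows that meet column $c$, in decreasing order of their entries in that column. Knowing $\stan(\omega_c(\tau))$ is equivalent to knowing the standardization of column $c$. The number $N(\alpha)$ counts the lists $(\omega_1(\tau),\omega_2(\tau),\dots)$ as $\tau$ ranges over the standard permuted composition tableaux of shape $\alpha$.

\subsection{Priority queues}
A \emph{run} on a word $u$ is a sequence of pushes and pops. A push moves the next letter of $u$ into a queue, and a pop moves the smallest letter of the queue to the output. All letters are pushed, but the queue need not be emptied. We write $u\to v$ if some run on $u$ has output $v$. The theorem of \cite{AT} says that $(n+1)^{n-1}$ pairs $u,v\in\sgrp n$ satisfy $u\to v$. Note that if $a<b$ and $a$ is pushed before $b$ is popped, then $a$ is popped before $b$. In particular, a run creates no inversions.

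The next lemma extends to all shapes the description given for rectangles in \cite[Section 5]{TvW}.

\begin{lemma}\label{lem:queues}
Let $u_1,\dots,u_k$ be words with $u_1\in\sgrp n$. There is a standard permuted composition tableau $\tau$ with at most $k$ columns and $\omega_c(\tau)=u_c$ for all $c\leq k$ if and only if $u_1\to\cdots\to u_k$.
\end{lemma}
\begin{proof}
Read the entries of a standard filling with decreasing rows from largest to smallest. Interpret the entry in cell $(i,c)$ as moving the letter $i$ into queue $c$, from queue $c-1$ or, if $c=1$, from the input. When $j$ leaves queue $c$, another letter $i$ is in that queue exactly if $\tau(i,c)>\tau(j,c+1)$ and the cell $(i,c+1)$ is absent or has an entry below $\tau(j,c+1)$. The triple condition therefore says that only the minimum ever leaves a queue. Since $\omega_c(\tau)$ is the word entering queue $c$, necessity follows.

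Conversely, choose a run for each $u_c\to u_{c+1}$. Once the moves into queues $1,\dots,c$ have been scheduled, insert the pops of queue $c$ among its pushes as this run prescribes. The final schedule defines $\tau$.
\end{proof}

The construction in \cite[Section 5]{TvW} places a given pair in a composition tableau after as many as $\binom n2$ preliminary columns. The optimal number is $n-1$.

\begin{lemma}\label{lem:realize}
Every chain $u_1\to\cdots\to u_k$ with $u_1\in\sgrp n$ occurs in columns $n,\dots,n+k-1$ of a composition tableau. In general it cannot start in an earlier column.
\end{lemma}
\begin{proof}
Let $u^{(a)}$ be the word $n(n-1)\cdots(a+1)$ followed by the restriction of $u_1$ to $[a]$. Holding $a$ in the queue while smaller letters pass shows that $u^{(a-1)}\to u^{(a)}$. As $u^{(1)}$ is decreasing and $u^{(n)}=u_1$, Lemma~\ref{lem:queues} gives the first claim.

Now take $u_1=1\,n\,(n-1)\cdots2$. Starting from a decreasing word, $1$ must overtake the other $n-1$ letters. If it overtook two of them in the same queue, they would leave in increasing order and remain so. Hence $n-1$ queues are needed.
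\end{proof}

A \emph{configuration} is a pair $(u,v)$ with $u\to v$. The letters of $v$ are \emph{long}, and the other letters of $u$ are \emph{short}. Given two adjacent columns, renumber the rows meeting the left one by $1,\dots,n$. The two lemmas show that $N(n,m)$ counts the configurations with $u\in\sgrp n$ and $|v|=m$, whereas $C(n,m)$ counts the distinct pairs $(u,\stan(v))$ among them. If all parts of $\alpha$ are at most $2$, then $N(\alpha)$ counts the configurations whose set of long letters is $\{i:\alpha_i=2\}$.

\section{Two-columned shapes and labeled forests}\label{sec:forests}
We split a configuration at its largest letter. For a queue that is emptied, this idea goes back to \cite{AB,AT}.

\begin{lemma}\label{lem:split}
Let $M$ be the largest letter of $u$.
\begin{enumerate}
\item If $M$ is not in $v$, then $u\to v$ if and only if $u\setminus M\to v$.
\item Suppose that $v=v'Mv''$ and $u=u'u''$ with $|u'|=|v'|+1$. Then $u\to v$ if and only if $M$ is in $u'$, $u'\setminus M\to v'$ and $u''\to v''$.
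\end{enumerate}
\end{lemma}
\begin{proof}
The presence of $M$ in the queue does not affect the pops of other letters. Moreover, $M$ can be popped exactly when it is alone, and just after this the letters pushed are precisely the letters popped.
\end{proof}

A \emph{block} is a configuration without short letters whose output ends in its largest letter, called its \emph{head}. By Lemma~\ref{lem:split} and \cite{AT}, there are $b\cdot b^{b-2}=b^{b-1}$ blocks on a set of $b$ letters. By Cayley's formula, we may fix for each such set a bijection between its blocks and its rooted trees.

For any configuration $(u,v)$, cutting $v$ after each right-to-left maximum divides the long letters into blocks with decreasing heads. The head of the block containing $y$ is the largest letter weakly to the right of $y$ in $v$.

Call a rooted forest on a set of long and short letters \emph{admissible} if, in each tree, all long vertices are smaller than all short vertices, and along each edge with a short endpoint the parent is smaller than the child. The long vertices of such a tree, if there are any, form an arbitrary rooted tree. The short vertices are then attached in increasing order, each to an arbitrary earlier vertex. So the number of admissible trees on $j$ given letters, of which the smallest $b$ are long, is
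\begin{equation}\label{eq:trees}
b^{b-1}\cdot b(b+1)\cdots(j-1)=(j-1)!\,\frac{b^b}{b!}.
\end{equation}
The right side is also correct for $b=0$, when the trees are increasing.

\begin{theorem}\label{thm:bijection}
For any given sets of long and short letters, there is a bijection $\Psi$ from configurations to admissible forests with the following properties.
\begin{enumerate}
\item Two long letters share a tree if and only if they share a block.
\item A short letter $z$ is a root of $\Psi(u,v)$ if and only if every letter smaller than $z$ that precedes $z$ in $u$ lies in a block with head larger than $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
We define $\Psi$ recursively, in the notation of Lemma~\ref{lem:split}. If $M$ is short, take $\Psi(u\setminus M,v)$ and make $M$ a child of its left neighbor in $u$, or an isolated root if $M$ comes first. If $M$ is long, take $\Psi(u'',v'')$ together with the tree of the block $(u',v'M)$.

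In an admissible forest, a short largest vertex has no children and may be attached anywhere or nowhere. A long largest vertex lies in an arbitrary tree without short vertices. Hence $\Psi$ is a bijection by induction, and (1) holds.

For $z=M$, both conditions in (2) say that $z$ comes first in $u$. For $z<M$, neither is affected by deleting a short $M$ or the block with head $M$.
\end{proof}

For example, the configuration $(31524,132)$ has blocks with outputs $13$ and $2$. In its forest, $5$ is a child of $1$ and $4$ is a child of $2$.

\begin{theorem}\label{thm:exact}
Let $\alpha\in\{1,2\}^n$ and $S=\{i:\alpha_i=2\}$. The number of indecomposable summands of $\mathbf S_\alpha$ is
\[
N(\alpha)=\sum_{\Pi}\prod_{B\in\Pi}(|B|-1)!\,\frac{|B\cap S|^{|B\cap S|}}{|B\cap S|!},
\]
summed over the set partitions $\Pi$ of $[n]$ such that, in each part $B$, all elements of $B\cap S$ are smaller than all elements of $B\setminus S$. Moreover, \eqref{eq:main} holds.
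\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm:bijection} and \eqref{eq:trees}. Summing over $S$ with weight $y^{|S|}$ amounts to choosing an initial segment of each part independently. A part of size $j$ then has weight $(j-1)!\sum_{b=0}^j b^by^b/b!$, and the exponential formula gives \eqref{eq:main}.
\end{proof}

The first values of $N(n,m)$ are as follows.
\[
\begin{array}{c|rrrrrr}
n\backslash m&0&1&2&3&4&5\\\hline
2&2&3&3\\
3&6&11&16&16\\
4&24&50&87&125&125\\
5&120&274&533&908&1296&1296
\end{array}
\]

\section{Compatible pairs of unequal lengths}\label{sec:pairs}
\subsection{Critical letters}
Different configurations, such as $(21,1)$ and $(21,2)$, can give the same compatible pair. To locate such coincidences, call a short letter $z$ of $(u,v)$ \emph{critical} if
\begin{enumerate}
\item[(i)] $z$ is a root of $\Psi(u,v)$, and
\item[(ii)] some long letter exceeds $z$, and the least such letter $z^+$ appears in $v$ after every letter smaller than $z$ that lies in a block with head larger than $z$.
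\end{enumerate}

\begin{lemma}\label{lem:critical}
Distinct configurations without critical letters give distinct compatible pairs.
\end{lemma}
\begin{proof}
Suppose that $u\to v$ and $u\to v'$, where $v\neq v'$ and $\stan(v)=\stan(v')$. Let $z$ be the least letter occurring in exactly one of the outputs, say in $v'$. Letters smaller than $z$ occupy the same positions in $v$ and $v'$, and the position of $z$ in $v'$ is that of $z^+$ in $v$. We show that $z$ is critical for $(u,v)$.

Let $y<z$ precede $z$ in $u$. Then $y$ precedes $z$ in $v'$, so it precedes $z^+$ in $v$. Its block in $v$ therefore has head larger than $z$, and Theorem~\ref{thm:bijection} gives (i).

Now let $y<z$ lie in a block of $v$ with head $h>z$. A run producing $v$ never pops $z$, so it pushes $z$ after popping $h$. Thus $y$ precedes $z$ in $u$, and as before it precedes $z^+$ in $v$. This gives (ii).
\end{proof}

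\begin{theorem}\label{thm:linear}
For all $n\geq m\geq0$ we have $N(n,m)/(n-m+1)\leq C(n,m)\leq N(n,m)$.
\end{theorem}
\begin{proof}
The upper bound is clear. Let $N^*(n,m)$ count the configurations whose forests have no short root, so that $N^*(n,m)\leq C(n,m)$ by Lemma~\ref{lem:critical}. Trees with a short root are the terms with $b=0$ in \eqref{eq:main}, and they contribute the factor $1/(1-x)$. Also, inserting a short letter $n$ anywhere in the input shows that $C(n,m)\geq nC(n-1,m)$. Hence
\[
\frac{N(n,m)}{n!}=\sum_{j=m}^n\frac{N^*(j,m)}{j!}\leq\sum_{j=m}^n\frac{C(j,m)}{j!}\leq(n-m+1)\frac{C(n,m)}{n!}.\qedhere
\]
\end{proof}

\subsection{Random admissible forests}
To remove the factor $n-m+1$, we need to understand a typical forest. A tree has \emph{type} $(b,i)$ if it has $b$ long and $i$ short vertices. Put
\[
r=n-m,\quad w_b=\frac{b^be^{-b}}{b!},\quad \lambda_{b,i}=\frac{w_b}{b+i},\quad D(m,r)=\frac{e^{-m}N(m+r,m)}{(m+r)!}.
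\]
Then \eqref{eq:main} becomes
\begin{equation}\label{eq:D}
\sum_{m,r\geq0}D(m,r)X^mY^r=\exp\sum_{(b,i)\neq(0,0)}\lambda_{b,i}X^bY^i.
\end{equation}
The factor $1/(1-Y)$ shows that $D(m,r)$ weakly increases with $r$. For $s,t>0$ and $0<\theta<1$, define
\[
\Lambda(s,t)=\int_0^\infty\frac{dz}{(t+z)\sqrt{2(s+z)}},\qquad
\Phi(\theta)=\min_{s,t>0}\big(\theta s+(1-\theta)t+\Lambda(s,t)\big).
\]
The minimum is attained because, on bounded sets, $\Lambda\to\infty$ as $t\to0$ and $\partial_s\Lambda\to-\infty$ as $s\to0$.

\begin{theorem}\label{thm:growth}
If $n\to\infty$ and $m/n\to\theta\in(0,1)$, then both $N(n,m)$ and $C(n,m)$ are of the form $n!\exp\big(m+(\Phi(\theta)+o(1))n^{1/3}\big)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:linear} it suffices to treat $N(n,m)$. Let $\nu=n^{-2/3}$ and $L(s,t)=\sum\lambda_{b,i}e^{-\nu(sb+ti)}$. We claim that, for fixed $s,t>0$,
\begin{equation}\label{eq:L}
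L(s,t)=n^{1/3}\Lambda(s,t)+O(\log n).
\end{equation}
The terms with $b=0$ or $i=0$ contribute $O(\log n)$. Since $1/(b+i)=\int_0^\infty e^{-(b+i)z}dz$, the others sum to
\[
\int_0^\infty\frac{W(\nu s+z)}{e^{\nu t+z}-1}\,dz,\qquad\text{where }W(y)=\sum_{b\geq1}w_be^{-by}.
\]
Stirling's formula gives $W(y)=(2y)^{-1/2}+O(1)$, and $1/(e^y-1)=1/y+O(1)$. The range $z\geq1$ contributes $O(1)$ both here and to $\Lambda(\nu s,\nu t)$. So the integral is $\Lambda(\nu s,\nu t)+O(\log n)$. As $\Lambda$ is homogeneous of degree $-1/2$, this proves \eqref{eq:L}.

We use the standard representation by conditioned Poisson variables \cite{ABT}. Let the $Z_{b,i}$ be independent and Poisson with means $\lambda_{b,i}e^{-\nu(sb+ti)}$, and let $E_{m,r}$ be the event that $\sum bZ_{b,i}=m$ and $\sum iZ_{b,i}=r$. By \eqref{eq:D},
\begin{equation}\label{eq:poisson}
\PP(E_{m,r})=D(m,r)\exp\big(-\nu(sm+tr)-L(s,t)\big).
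\end{equation}
Take $(s,t)$ to attain $\Phi(\theta)$. Then $\PP(E_{m,r})\leq1$ gives the upper bound.

For the lower bound, fix a small $\eta>0$ and use the parameters $(s',t')=(1+\eta)(s,t)$. At this point the gradient of $\Lambda$ is $-(1+\eta)^{-3/2}(\theta,1-\theta)$. Let $U=\sum bZ_{b,i}$ and $V=\sum iZ_{b,i}$, both summed over $b,i\geq1$. For small fixed $h$ of either sign, \eqref{eq:L} gives
\[
\log\EE e^{h\nu U}=n^{1/3}\big(\Lambda(s'-h,t')-\Lambda(s',t')+o(1)\big).
\]
By Chernoff's bound, $U/m\to(1+\eta)^{-3/2}$ in probability, and likewise for $V/r$. So with probability at least $1/2$ both ratios lie in $[1-2\eta,1)$. Complete each such outcome by one tree of type $(m-U,0)$ and one of type $(0,r-V)$. Their weights $\lambda$ are $\Omega(n^{-3/2})$ and $\Omega(n^{-1})$, so
\[
\log D(m,r)\geq L(s',t')+(1-2\eta)\nu(s'm+t'r)-O(\log n).
\]
Now divide by $n^{1/3}$ and let $n\to\infty$ and then $\eta\to0$.
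\end{proof}

From now on we choose a configuration uniformly among the $N(n,m)$ possibilities. For a tree $T$ of its forest, let $b_T$ be the number of long vertices. Given $\kappa>0$, call $T$ \emph{heavy} if $b_T\geq n^{1/4}$ and $|T|\leq(1+\kappa)b_T$.

\begin{lemma}\label{lem:typical}
Suppose that $n\to\infty$ and $m/n\to\theta\in(0,1]$.
\begin{enumerate}
\item For each fixed $K$, we have $\EE\sum_{T:\,b_T\leq K}|T|\log(en/|T|)=o(n)$.
\item For each fixed $\kappa>0$ there is $c>0$ such that, with probability $1-o(1)$, the heavy trees have at least $cn$ vertices in total.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:trees}, the numbers of trees of each type are distributed as the $Z_{b,i}$ conditioned on $E_{m,r}$. In particular, the expected number of type $(b,i)$ is $\lambda_{b,i}D(m-b,r-i)/D(m,r)$. When $\theta<1$ we take $(s,t)$ to attain $\Phi(\theta)$. Then $\PP(E_{m,r})=\exp(-o(n^{1/3}))$ by Theorem~\ref{thm:growth} and \eqref{eq:poisson}.

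(1) Counting long vertices gives $mD(m,r)=\sum b\lambda_{b,i}D(m-b,r-i)$. Since $(b+1)\lambda_{b+1,i}\geq\frac12b\lambda_{b,i}$, we get $D(m,r)\leq4D(m+1,r)$ for all $m\geq1$ and $r\geq0$. The expectation is therefore at most a constant times
\[
\sum_{i=0}^r\frac{D(m,r-i)}{D(m,r)}\log\frac{en}{\max(i,1)}.
\]
The ratios are at most $1$, so for small fixed $\eta$ the terms with $i\leq\eta n$ contribute $O(n\eta\log(1/\eta))$. If $\theta=1$, there are eventually no other terms. If $\theta<1$, then \eqref{eq:poisson} for $E_{m,r-i}$ bounds each remaining ratio by $e^{-\nu ti}/\PP(E_{m,r})=\exp(-\Omega(n^{1/3}))$. Let $\eta\to0$.

(2) Suppose that $\theta<1$. The sum of the $Z_{b,i}$ with $n^{2/3}\leq b\leq2n^{2/3}$ and $i\leq\kappa b$ is Poisson with mean $\Omega(n^{1/3})$. It falls below half its mean with probability $\exp(-\Omega(n^{1/3}))=o(\PP(E_{m,r}))$, and the claim follows.

Suppose that $\theta=1$, and let $q$ be the number of trees. Since $D(m,r)\geq\lambda_{m,0}$,
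\[
\EE2^q\leq\lambda_{m,0}^{-1}\exp\Big(2\sum_{b,i\leq n}\lambda_{b,i}\Big)=\exp\big(O(\sqrt n\log n)\big).
\]
So $q\leq n^{2/3}$ with probability $1-o(1)$. The trees that are not heavy then contain at most $qn^{1/4}+r/\kappa=o(n)$ long vertices.
\end{proof}

\subsection{Critical letters are rare}
We also need two facts about the inside of a block. For a letter $a$ of a word $v$, let $\ell_v(a)$ be the length of the longest factor that ends in $a$ and has maximum $a$. The product below and its link with parking functions are known \cite{AB,GK}.

\begin{lemma}\label{lem:block}
Consider a uniformly random block on $[b]$.
\begin{enumerate}
\item A permutation $v$ ending in $b$ is its output with probability proportional to $\prod_a\ell_v(a)$.
\item Fix $\delta>0$ and let $h\leq(1-\delta)b$. Among the maximal factors of the output with letters in $[h]$, the expected number of length $\ell$ is $O(he^{-\gamma\ell})$, where $\gamma>0$ and the implied constant depend only on $\delta$.
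\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}(2) and induction, the product is the number of inputs. This proves (1).

For (2) we use Pollak's circle (see \cite{FR}). Cars $1,\dots,b$ choose independent uniform spots on a circle with $b$ spots, and each in turn takes the first free spot from its choice onwards. Read the cars around the circle, ending with $b$. For a given final placement with reading $v$, car $a$ has $\ell_v(a)$ possible choices, so the reading has the law in (1). A factor as in (2) is a maximal arc occupied by the first $h$ cars. The car at its start chose that spot, and its other $\ell-1$ cars chose spots in the arc. The expected number is thus at most $h\,\PP(\mathrm{Bin}(h-1,\ell/b)\geq\ell-1)$. This binomial has mean at most $(1-\delta)\ell$, so Chernoff's bound applies.
\end{proof}

\begin{theorem}\label{thm:equiv}
If $n\to\infty$ and $m/n$ is bounded away from $0$, then $C(n,m)\sim N(n,m)$.
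\end{theorem}
\begin{proof}
Passing to subsequences, assume that $m/n\to\theta\in(0,1]$. By Lemma~\ref{lem:critical}, it suffices to show that a critical letter exists with probability $o(1)$.

Fix $\kappa\in(0,1/4)$, take $c$ from Lemma~\ref{lem:typical}, and fix $\delta\in(0,1/4)$. Let $R$ be the total size of the trees without long vertices, and let $T$ range over the other trees. Condition on $R$ and on the types of the trees $T$. By Lemma~\ref{lem:typical} and Markov's inequality, we may assume that the heavy trees have at least $cn$ vertices and that
\begin{equation}\label{eq:light}
R=o(n),\qquad\sum_{T:\,b_T\leq1/\delta}|T|\log(en/|T|)=o(n).
\end{equation}

Only the relative order of letters matters, so we may sample them as independent uniform points of $[0,1]$. Each $T$ receives $|T|$ points, and the smallest $b_T$ of them carry a uniformly random block. A further $R$ points carry a uniformly random increasing forest. The $j$-th smallest of these is a root with probability $1/j$, so the short roots have intensity
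\[
\frac{1-(1-x)^R}{x}\leq\mu(x):=\min(R,1/x).
\]
Condition (ii) for a point $x$ depends only on the trees $T$, which are independent of these roots. If it has probability $f(x)$, then a critical letter exists with probability at most $\int_0^1\mu(x)f(x)\,dx$. The range $x>1-3\kappa$ contributes at most $12\kappa$.

Let $x\leq1-3\kappa$, and let $h_T$ be the number of points of $T$ below $x$. Call $T$ \emph{active} if $h_T<b_T$, that is, if its head exceeds $x$. Let $G$ be the event that $h_T\leq(1-2\kappa)|T|$ for all heavy $T$. By Chernoff's bound, $G$ fails with probability $O(1/n)$ uniformly in $x$, and this contributes $o(1)$ to the integral. On $G$, all heavy trees are active, and together they have at least $2c\kappa n$ points above $x$. The letter $x^+$ is the least point above $x$ in an active tree. We distinguish two cases according to the tree $T$ containing it.

\emph{Case 1: $h_T+1>(1-\delta)b_T$.} Given all the numbers $h_T$, on $G$ a specified tree $T$ contains $x^+$ with probability at most $|T|/(2c\kappa n)$. So this case contributes at most
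\[
o(1)+\sum_T\frac{|T|}{2c\kappa n}\sum_{(1-\delta)b_T-1<h<b_T}\int_0^1\mu(x)\binom{|T|}{h}x^h(1-x)^{|T|-h}\,dx.
\]
For $h\geq1$ the integral is at most $1/h$, by the beta integral. For $h=0$ it is $O(\log(en/|T|))$. By \eqref{eq:light}, the trees with $b_T\leq1/\delta$ contribute $o(1)$. For any other tree, the inner sum has at most $2\delta b_T$ terms, each at most $2/b_T$. The total is at most $2\delta/(c\kappa)+o(1)$.

\emph{Case 2: $h_T+1\leq(1-\delta)b_T$.} Here $x^+$ exists and is not a head, and we work on this larger event. Let $Y$ be the set of points in active trees that are at most $x^+$. These are long letters and none is a head. Call a maximal factor of $v$ with letters in $Y$ a \emph{cluster}. Each cluster lies within one block, and (ii) forces $x^+$ to lie in the last cluster.

Redistribute the letters of $Y$ among the clusters, keeping the length of each cluster and the relative order within it. All other points of active trees exceed $x^+$. Hence this operation preserves the heads, the set $Y$, the numbers $|T\cap Y|$ and the products in Lemma~\ref{lem:block}(1). All redistributions are therefore equally likely, and among them $x^+$ lies in a cluster of length $\ell$ with probability $\ell/|Y|$.

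It follows that (ii) and Case 2 hold together with probability at most $\EE(J/|Y|)$, where $J$ is the greatest length of a cluster in a tree with $|T\cap Y|\leq(1-\delta)b_T$, or $0$ if there is none. Given the points of all trees, Lemma~\ref{lem:block}(2) shows that $J>\sqrt{|Y|}$ with probability $O(|Y|e^{-\gamma\sqrt{|Y|}})$. The conditional expectation of $J/|Y|$ is thus $O(|Y|^{-1/2})$.

On $G$ we have $|Y|\geq1+H$, where $H$ counts the points below $x$ in heavy trees. Since $H$ is binomial with at least $cn$ trials, $\EE[1/(1+H)]\leq1/(cnx)$. By Jensen's inequality, this case contributes
\[
o(1)+O\Big(\int_0^1\mu(x)(nx)^{-1/2}dx\Big)=o(1)+O\big(\sqrt{R/n}\big)=o(1).
\]

Altogether, a critical letter exists with probability at most $12\kappa+2\delta/(c\kappa)+o(1)$. Let $\delta\to0$ and then $\kappa\to0$.
\end{proof}

\section{Compatible sequences, plane partitions and reduced words}\label{sec:sequences}
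By Lemmas~\ref{lem:queues} and~\ref{lem:realize}, $A(n,k)$ counts the chains $u_1\to\cdots\to u_k$ in $\sgrp n$, and it equals $N((k^n))$. Throughout this section, $d=\binom n2$ and $\rho=(k-1)/n$. Our first lower bound adapts Atkinson's analysis of priority queues on binary words \cite{Atkinson}.

\begin{lemma}\label{lem:plane}
If $a+a'=n$, then $A(n,k)\geq n!\prod_{i=1}^{a}\prod_{j=1}^{a'}\big(1+\frac{k-1}{i+j}\big)$.
\end{lemma}
\begin{proof}
Call the letters in $[a]$ small and the others large. Let $p_j(u)$ be the number of large letters preceding the $j$-th small letter of $u$ from the left. Every weakly increasing sequence $p$ with $0\leq p_j\leq p_j(u)$ equals $p(v)$ for some $v\in\sgrp n$ with $u\to v$. Indeed, just before pushing the $j$-th small letter, pop until $p_j$ large letters have been output in all. Then push that small letter and pop it at once. At the end, empty the queue.

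Each sequence $p(u_1)$ arises from $a!\,a'!$ permutations. So $A(n,k)$ is at least $a!\,a'!$ times the number of weakly nested $k$-tuples of partitions in an $a\times a'$ rectangle. By MacMahon's formula \cite[Section 7.21]{EC2}, this number is $\prod_{i,j}\frac{i+j+k-1}{i+j-1}$. The claim follows because the product equals $\binom na$ when $k=1$.
\end{proof}

\begin{lemma}\label{lem:reduced}
If $\rho\geq1$, then $A(n,k)\geq(\frac32(\rho-1))^d$.
\end{lemma}
\begin{proof}
Sort $n\cdots21$ by $d$ adjacent swaps, grouped into $k-1$ possibly empty rounds, so that the positions of the swaps strictly increase within each round. Stanley \cite{Stanley} proved that the number of ways to do so is the Schur polynomial $s_{(n-1,\dots,1)}$ evaluated at $k-1$ ones. A round consists of disjoint moves in which one letter passes some smaller letters to its right, so a queue can perform it. Different sortings give different chains.

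By the hook-content formula \cite[Section 7.21]{EC2}, the number of sortings is the product of $(k-1+\text{content})/(\text{hook length})$ over the $d$ cells of the staircase. Each numerator is at least $n(\rho-1)$. The hook lengths have arithmetic mean $(2n-1)/3$, so their product is at most $(2n/3)^d$.
\end{proof}

\begin{theorem}\label{thm:many}
The bounds \eqref{eq:many} hold for all $n,k\geq1$.
\end{theorem}
\begin{proof}
If $\rho\leq8$, then Lemma~\ref{lem:plane} with $a=\lfloor n/2\rfloor$ gives $A(n,k)/n!\geq(1+\rho)^{d/2}\geq(1+\rho/4)^d$. If $\rho\geq8$, then Lemma~\ref{lem:reduced} and $n!\leq2^d$ give $A(n,k)/n!\geq(\frac34(\rho-1))^d\geq(1+\rho/4)^d$.

A run that empties the queue is a Dyck word of semilength $n$, and there are at most $4^{n-1}$ of these. Hence
\begin{equation}\label{eq:dyck}
A(n,k)/n!\leq4^{(n-1)(k-1)}=16^{\rho d},
\end{equation}
which is at most $(1+15\rho)^d$ if $\rho\leq1$.

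Finally let $\rho\geq1$. Along a chain, the number of smaller letters to the right of a letter $a$ is a weakly decreasing sequence in $\{0,\dots,a-1\}$. These $n$ sequences determine the chain. Since $\prod_{i=2}^a(n/i)\leq n^n/n!\leq e^n$,
\[
A(n,k)\leq\prod_{a=1}^n\binom{a+k-1}{a-1}=n!\prod_{a=2}^n\prod_{i=2}^a\Big(1+\frac{\rho n}{i}\Big)\leq n!\big(e^2(1+\rho)\big)^d.
\]
As $e^2(1+\rho)\leq15\rho$, the proof is complete.
\end{proof}

\begin{corollary}
For fixed $k$, the limit $\beta_k=\lim_{n\to\infty}(A(n,k)/n!)^{1/n}$ exists, and $2^{k-1}\leq\beta_k\leq4^{k-1}$.
\end{corollary}
\begin{proof}
Concatenating chains on complementary sets of letters shows that $A(n,k)/n!$ is supermultiplicative in $n$, so the limit exists by Fekete's lemma. The upper bound is \eqref{eq:dyck}. For $a=\lfloor n/2\rfloor$, the logarithm of the double product in Lemma~\ref{lem:plane} is $(k-1)n\log2+o(n)$.
\end{proof}

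\section{Final remarks}\label{sec:final}
\begin{enumerate}
\item Theorem~\ref{thm:equiv} needs some lower bound on $m$, since $C(n,1)=n!$ whereas $N(n,1)=n!(1+\frac12+\dots+\frac1n)$. We have not determined how slowly $m$ may grow, nor found an exact formula for $C(n,m)$ in general.
\item Exact enumeration for three or more columns remains open. Lemma~\ref{lem:split} gives $A(n,3)=1,4,33,439$ for $n=1,2,3,4$, and the prime $439$ makes a simple product formula unlikely. While $\beta_2=e$, we do not know $\beta_3$.
\end{enumerate}

\end{document}
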